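\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}
\def\bR{{\mathbf R}}
\def\bZ{{\mathbf Z}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\O{\operatorname{O}}
\def\Mon{\operatorname{Mon}}
\def\Pic{\operatorname{Pic}}
\def\KKK{{\mathrm{K3}}}
\def\Kum{{\mathrm{Kum}}}
\def\tm{{\widetilde m}}
\def\tOm{\widetilde\Omega}

\title[Period images of polarized hyperkähler manifolds]{Period images of
polarized hyperkähler manifolds via non-algebraic K3 surfaces}
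\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song showed that two components of a moduli space of polarized hyperkähler
manifolds of $\KKK^{[m]}$-type can have different images under the period map,
and that the image of a component need not be invariant under deck
transformations. We reprove both statements without the theory of wall
divisors, the Mukai lattice, or the cone conjecture. The proof compares the
Hilbert schemes of two non-algebraic K3 surfaces, one with a single curve and
one with none. It applies to every polarization type, and gives a congruence
condition under which an isometry fails to preserve the image.
\end{abstract}
\maketitle

\section{Introduction}

A compact Kähler manifold is called \emph{hyperkähler} when it is simply
connected and its holomorphic $2$-forms are the multiples of one symplectic
form. We are concerned with those of $\KKK^{[m]}$-type, the deformations of the
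Hilbert scheme $S^{[m]}$ of $m\ge2$ points on a K3 surface~$S$. Their second
cohomology, with the Beauville--Bogomolov--Fujiki form, is isometric to a fixed
lattice~$\Lambda$.

A primitive ample class determines an $\O(\Lambda)$-orbit $T\subset\Lambda$, its
\emph{polarization type}. Apostolov~\cite{Apo} discovered that the moduli space
$\cM_T$ of manifolds with a polarization of type~$T$ can be disconnected. By the
Torelli theorem, each component $\cM_\tau$ is an open subset of an arithmetic
quotient~$\cP_\tau$. A further quotient by a finite group~$G$ gives a variety
that depends only on~$T$:
\[
\wp_\tau\colon\cM_\tau\lhook\joinrel\longrightarrow\cP_\tau,
\qquad \cP_\tau/G=\cP_T.
\]
Debarre~\cite[Appendix~B]{Deb} pointed out that the image might vary with the
component, and Song~\cite[Proposition~5.1]{Song} proved that it does. For
$m=144^a+1$ he found two components with different images in~$\cP_T$, and for
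$m=6^a+1$ a connected moduli space whose image is not $G$-invariant. Our purpose
is to give a more direct proof of this result, which is stated in full as
Proposition~\ref{prop:main}.

Song's proof begins by determining the whole image. It starts from the
description of the Kähler cone in terms of the Mukai lattice \cite{BM,BHT,Mon15},
which rests on Bridgeland stability conditions. It then converts this into a
numerical criterion on~$\Lambda$, and passes to the period domain using the
deformation invariance of wall divisors and the Kawamata--Morrison cone
conjecture. Vikulova~\cite{Vik}, extending work of
Amerik--Verbitsky~\cite{AV19}, has since classified the walls without stability
conditions, by means of the deformation theory of MBM classes.

To tell two images apart, however, one divisor is enough, and it can be examined
by hand. We write down a homology class~$R$ and an isometry~$\psi$. The
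class~$R$ is that of a pencil of divisors on a smooth rational curve in a K3
surface, and this makes the first image avoid~$R^\perp$. The class $\psi(R)$
lives on the Hilbert scheme of a K3 surface with no curves, and a twistor
rotation of that Hilbert scheme gives a point of the second image
on~$\psi(R)^\perp$. Apart from the results needed to define the period maps, the
inputs are Eichler's criterion, twistor families, and the Huybrechts--Boucksom
criterion for Kähler classes. We recall them in Section~\ref{sec:setup},
construct~$\psi$ in Section~\ref{sec:number}, and compare the images in
Section~\ref{sec:image}. The outcome, Proposition~\ref{prop:congruence}, holds
for all~$m$ and~$T$. Both examples are deduced from it in
Section~\ref{sec:examples}.

Several ideas are borrowed. Testing a class on the Hilbert scheme of a
non-algebraic K3 surface is the method of \cite{AV19,Vik}, and our use of twistor
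families follows \cite[Section~5]{AV15}. The pencils appear in
\cite[Example~4.11]{HT} and \cite[Example~2.8]{Mon15}, and the fact that such
curves deform goes back to Ran~\cite{Ran}. The choice of the integer~$k$ in the
proof of Proposition~\ref{prop:congruence} extends the one made by Song in his
examples.

\subsection*{Notation}
We put $\tm=m-1$. For $n\ge1$, let $A_n\subset(\bZ/n\bZ)^\times$ be the group of
classes that are congruent to $\pm1$ modulo each prime power dividing~$n$, the
sign being allowed to depend on the prime. By the Chinese remainder theorem,
$A_n\to A_d$ is surjective for $d\mid n$, and $A_n$ has order
$2^{\widetilde\rho(n)}$, where $\widetilde\rho(n)$ counts the maximal prime power
divisors of~$n$ other than~$2$.

\section{Setup}\label{sec:setup}

By Beauville~\cite{Bea}, the lattice is
\[
\Lambda=\Lambda_0\oplus\bZ\delta,\qquad
\Lambda_0=U^{\oplus3}\oplus E_8(-1)^{\oplus2},\qquad \delta^2=-2\tm.
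\]
On $S^{[m]}$, the summand $\Lambda_0$ is $H^2(S,\bZ)$, and $2\delta$ is the
exceptional divisor of the Hilbert--Chow morphism. Let $e_i,f_i$ be the standard
isotropic basis of the $i$-th copy of~$U$.

Set $\delta_*=\delta/2\tm$, so that $(\delta_*,\delta)=-1$. We view curve classes
as elements of the dual lattice $\Lambda^\vee=\Lambda_0\oplus\bZ\delta_*$. An
isometry~$\phi$ acts on $\Lambda^\vee/\Lambda\simeq\bZ/2\tm\bZ$ as multiplication
by a unit~$\chi(\phi)$. A primitive vector~$h$ has \emph{divisibility}~$\gamma>0$
if $(h,\Lambda)=\gamma\bZ$. The class $h_*=[h/\gamma]\in\Lambda^\vee/\Lambda$
then has order~$\gamma$, so $\gamma\mid2\tm$.

We identify the period $[x]$ of a marked manifold with the oriented positive
plane $P=\langle\operatorname{Re}x,\operatorname{Im}x\rangle\subset\Lambda_\bR$,
and denote by~$\Omega$ the complex manifold of all such planes. The real
$(1,1)$-classes form the subspace~$P^\perp$.

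The group $\O(\Lambda)$ permutes transitively the components of the moduli space
of marked manifolds of $\KKK^{[m]}$-type, so we may work in any one of them. We
fix a component of the moduli space of marked K3 surfaces, and let $\cM^0$ be the
component containing their Hilbert schemes (Douady spaces). Markings are
omitted from the notation. By the surjectivity of the period map for K3 surfaces,
every $P\in\Omega$ orthogonal to~$\delta$ is the period of some
$S^{[m]}\in\cM^0$.

The positive three-spaces of $\Lambda_\bR$ can be oriented continuously in two
ways. We choose the one for which the period followed by a Kähler class is
positively oriented on~$\cM^0$, and write $\O^+(\Lambda)$ for the group of
isometries preserving it. We need the following general facts.

\begin{theorem}\label{thm:kahler}
Let $X\in\cM^0$ have period~$P$.
\begin{itemize}
\item[(i)] \textup{(Huybrechts, Boucksom \cite{Huy03,Bou})} A class in the
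positive cone of~$X$ is Kähler if and only if it has positive degree on every
rational curve.
\item[(ii)] \textup{(Verbitsky's Torelli theorem \cite[Theorem~2.2]{Mar11})} If
the Kähler cone of~$X$ equals its positive cone, then $X$ is the only point
of~$\cM^0$ with period~$P$.
\item[(iii)] \textup{(Twistor families \cite[Section~1]{Huy99})} Let $\alpha$ be
a Kähler class on~$X$ and let $W=P\oplus\bR\alpha$. Every non-zero $w\in W$ is a
Kähler class on some $X_w\in\cM^0$ whose period plane is $W\cap w^\perp$.
\end{itemize}
\end{theorem}

From now on, $h\in\Lambda$ is a primitive vector of positive square and
divisibility~$\gamma$, with orbit $T=\O(\Lambda)h$. Let $\tOm_h\subset\Omega$ be
the open set of planes~$P$ such that $P\oplus\bR h$ is a positive three-space with
the positive orientation. We put
\begin{align*}
\Omega_h&=\tOm_h\cap h^\perp,\\
I_h&=\{\text{periods of the $X\in\cM^0$ on which $h$ is ample}\}\subset\Omega_h.
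\end{align*}
The \emph{monodromy group} $\Mon(\Lambda)$ is the stabilizer of~$\cM^0$
in~$\O(\Lambda)$. Thus
\begin{equation}\label{eq:equivariance}
\phi(I_h)=I_{\phi(h)}\qquad\text{for all }\phi\in\Mon(\Lambda).
\end{equation}
The stabilizers of~$h$ are denoted by $\Mon(\Lambda,h)$ and $\O^+(\Lambda,h)$.
The next statement collects
\cite[Lemma~9.2, Corollaries~7.3 and~7.4, Theorem~8.4]{Mar11}.

\begin{theorem}[Markman]\label{thm:markman}
We have $\Mon(\Lambda)=\{\phi\in\O^+(\Lambda)\mid\chi(\phi)=\pm1\}$. The
components~$\cM_\tau$ of~$\cM_T$ are indexed by the $\Mon(\Lambda)$-orbits
$\tau\subset T$. For $h\in\tau$, the period map~$\wp_\tau$ identifies $\cM_\tau$
with $I_h/\Mon(\Lambda,h)$, which is Zariski open in
$\cP_\tau=\Omega_h/\Mon(\Lambda,h)$.
\end{theorem}

In particular, $\Omega_h\smallsetminus I_h$ is a closed analytic subset
of~$\Omega_h$. The group~$G$ is the image of $\O^+(\Lambda,h)/\Mon(\Lambda,h)$ in
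the automorphism group of~$\cP_\tau$, and $\cP_T=\Omega_h/\O^+(\Lambda,h)$. For
$\psi\in\O^+(\Lambda)$, the presentations of~$\cP_T$ given by~$h$ and by~$\psi(h)$
are identified through $\psi\colon\Omega_h\to\Omega_{\psi(h)}$.

Finally, we recall a result on lattices containing two hyperbolic planes.

\begin{proposition}[Eichler's criterion, {\cite[Proposition~3.3]{GHS}}]
If $h,h'\in\Lambda$ are primitive, with $h^2=h'^2$ and $h_*=h'_*$, then
$h'=\phi(h)$ for some $\phi\in\O^+(\Lambda)$ with $\chi(\phi)=1$ and
$\det\phi=1$.
\end{proposition}

\section{Isometries and number of components}\label{sec:number}

An isometry preserves the square of~$\delta_*$ modulo~$2$, so $g=\chi(\phi)$
satisfies $g^2\equiv1\pmod{4\tm}$. This congruence says that $g=2j+1$ with
$\tm\mid j(j+1)$, or equivalently that $g\in A_{2\tm}$. Every such~$g$ occurs,
and we will need an explicit isometry realizing it.

\begin{lemma}\label{lem:psi}
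Let $g,t$ be integers with $g^2=1+4\tm t$, and put
\[
\delta'=g\delta+2\tm(e_2+tf_2).
\]
There is an isometry $\psi\in\O^+(\Lambda)$ with $\psi(\delta')=\delta$. It
satisfies $\chi(\psi)=g$.
\end{lemma}
\begin{proof}
We have $\delta'^2=-2\tm$ and $(\delta',\Lambda)\subset2\tm\bZ$, so
$\Lambda=\delta'^\perp\oplus\bZ\delta'$. The first summand is then even
unimodular with the signature of~$\Lambda_0$, hence isometric to~$\Lambda_0$.
This gives~$\psi$, which we compose with the reflection in $e_1+f_1$ if it is not
in~$\O^+(\Lambda)$. It maps $[g\delta_*]$ to~$[\delta_*]$, so
$\chi(\psi)=g^{-1}=g$.
\end{proof}

The count of components from \cite{Apo} and \cite[Proposition~3.4]{Song} follows.

\begin{proposition}\label{prop:number}
A primitive vector~$h'$ with $h'^2=h^2$ lies in~$T$ if and only if
$h'_*\in A_\gamma h_*$, and in $\Mon(\Lambda)h$ if and only if $h'_*=\pm h_*$.
Hence $\cM_T$ has $|A_\gamma/\{\pm1\}|=2^{\max(\widetilde\rho(\gamma)-1,0)}$
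components.
\end{proposition}
\begin{proof}
Both $\O(\Lambda)$ and $\Mon(\Lambda)$ contain the isometries provided by
Eichler's criterion. Their images under~$\chi$ are $A_{2\tm}$ and~$\{\pm1\}$, and
$A_{2\tm}$ acts on~$h_*$ through its quotient~$A_\gamma$. The last assertion
follows from Theorem~\ref{thm:markman}.
\end{proof}

\section{Image of the period map}\label{sec:image}

We first explain how to detect points of~$I_h$ on non-projective manifolds. For
$P\in\tOm_h$, let $h_P$ be the orthogonal projection of~$h$ to~$P^\perp$. By our
choice of orientation, it lies in the positive cone of every $X\in\cM^0$ with
period~$P$. Let $\pi(P)\in\Omega_h$ be the orthogonal projection of~$P$
to~$h^\perp$. The map $\pi\colon\tOm_h\to\Omega_h$ is a real vector bundle, whose
fiber over~$Q$ consists of the graphs of the linear maps $Q\to\bR h$. For a
class~$R$ orthogonal to~$h$, we have $P\perp R$ if and only if $\pi(P)\perp R$.

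\begin{lemma}\label{lem:twistor}
We have $\pi(P)\in I_h$ if and only if $h_P$ is a Kähler class on some
$X\in\cM^0$ with period~$P$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:kahler}(iii) to
$W=P\oplus\bR h_P=\pi(P)\oplus\bR h$, and recall that an integral class is ample
if and only if it is Kähler.
\end{proof}

The geometric part of the proof is the following.

\begin{proposition}\label{prop:test}
Let $R=C-k\delta_*$ be orthogonal to~$h$, where $C\in\Lambda_0$ is primitive and
$k\in\bZ$.
\begin{itemize}
\item[(i)] If $C^2<-2$ and $(h,\delta)>0$, then $I_h\cap R^\perp\ne\varnothing$.
\item[(ii)] If $C^2=-2$ and $0\le k\le\tm$, then $I_h\cap R^\perp=\varnothing$.
\end{itemize}
\end{proposition}
\begin{proof}
In both cases $h,C,\delta$ span a space of signature $(1,2)$, whose orthogonal
contains a positive plane. So the open subset
$\tOm_h\cap C^\perp\cap\delta^\perp$ of $\Omega\cap C^\perp\cap\delta^\perp$ is
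non-empty. A very general point~$P$ of it is the period of some
$X=S^{[m]}\in\cM^0$ with $\Pic(S)=\bZ C$.

\smallskip
(i) An irreducible curve on a K3 surface has a non-zero class of square at
least~$-2$. Hence $S$ contains no curve, and neither do $S^m$ and its finite
quotient~$S^{(m)}$. Every curve on~$X$ is therefore contracted by the
Hilbert--Chow morphism. It has degree zero on~$\Lambda_0$ and negative degree
on~$\delta$, so its class is a positive multiple of~$\delta$. Since
$(h_P,\delta)=(h,\delta)>0$, the class~$h_P$ is Kähler by
Theorem~\ref{thm:kahler}(i). Lemma~\ref{lem:twistor} gives
$\pi(P)\in I_h\cap R^\perp$.

\smallskip
(ii) We begin by finding a curve of class~$R$ on~$X$. By Riemann--Roch, $S$
contains an irreducible curve~$\Gamma$. By adjunction, it is smooth and rational,
of class~$\pm C$. The reflection in~$C$ lies in $\Mon(\Lambda)$ and fixes $P$
and~$\delta$, so after changing the marking we may assume that $[\Gamma]=C$. Fix
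$m-k-1$ distinct points outside~$\Gamma$. Adding them to the divisors of degree
$k+1$ on~$\Gamma$ embeds $Z=\Gamma^{[k+1]}\simeq\bP^{k+1}$ in~$X$. A general line
$\ell\subset Z$ is a pencil defining a cover $\Gamma\to\ell$ of degree $k+1$. Its
moving points sweep out~$\Gamma$ once, so $L\cdot\ell=(L,C)$ for
$L\in\Lambda_0$. The exceptional divisor cuts out on~$\ell$ the branch divisor of
the cover, so $2\delta\cdot\ell=2k$ by Hurwitz's formula. Thus $[\ell]=R$.

Next we deform~$\ell$. Near~$Z$, the manifold~$X$ is isomorphic to an open subset
of $S^{[k+1]}\times S^{m-k-1}$, and $Z$ is Lagrangian in the first factor since it
has no holomorphic $2$-forms. So $T_X|_\ell$ is an iterated extension of
$T_Z|_\ell=\cO(2)\oplus\cO(1)^{k}$, its dual, and a trivial bundle. The only
summand with non-zero~$H^1$ is~$\cO(-2)$. The normal bundle~$N$ of~$\ell$ in~$X$,
being a quotient of $T_X|_\ell$, therefore has $h^1(N)\le1$.

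Let $\cX\to B$ be the Kuranishi family of~$X$, where $B$ is identified with a
small ball around~$P$ in~$\tOm_h$ by the local Torelli theorem. At~$[\ell]$, the
Douady space of~$\cX$ has dimension at least
\[
h^0(N_{\ell/\cX})-h^1(N_{\ell/\cX})=h^0(N)-h^1(N)+\dim B\ge h^0(N)+\dim B-1,
\]
while that of~$X$ has dimension at most~$h^0(N)$. Each small deformation
of~$\ell$ lies in a fiber of $\cX\to B$, and $R$ is of type $(1,1)$ on that
fiber. The germ of the Douady space of~$\cX$ thus maps to the smooth hypersurface
$B\cap R^\perp$. By the two dimension bounds, its image contains a non-empty open
subset~$V$ of $B\cap R^\perp$. So $\cX_{P'}$ contains a curve for every
$P'\in V$.

Now take a very general $P'\in V$, so that the rational classes orthogonal to~$P'$
are the multiples of~$R$, and suppose that $\pi(P')\in I_h$. By
Lemma~\ref{lem:twistor}, the class~$h_{P'}$ is Kähler on some $Y\in\cM^0$ with
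period~$P'$. Since $(h_{P'},R)=(h,R)=0$, there is no curve on~$Y$. Parts (i)
and~(ii) of Theorem~\ref{thm:kahler} then give $Y\simeq\cX_{P'}$, a
contradiction.

Such points~$P'$ are dense in~$V$. The closed analytic set
$\Omega_h\smallsetminus I_h$ therefore contains~$\pi(V)$. This is a non-empty
open subset of the connected manifold $\Omega_h\cap R^\perp$, so
$\Omega_h\smallsetminus I_h$ contains all of $\Omega_h\cap R^\perp$.
\end{proof}

It remains to find a class in case~(ii) that an isometry carries to case~(i).

\begin{proposition}\label{prop:congruence}
Let $h$ be a primitive vector of positive square and divisibility~$\gamma$, and
let $\psi\in\O^+(\Lambda)$. If $\chi(\psi)\not\equiv\pm1\pmod{2\tm/\gamma}$, then
$\psi(I_h)\ne I_{\psi(h)}$.
\end{proposition}
\begin{proof}
Represent $\chi(\psi)$ by an integer $g>0$, and write $h_*=[-b\delta/\gamma]$ with
$b>0$ prime to~$\gamma$. Then $h\in\gamma\Lambda-b\delta$, so
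$h^2=2\gamma^2s-2\tm b^2$ for an integer~$s$. By~\eqref{eq:equivariance}, we are
free to replace $(h,\psi)$ with $(\phi(h),\phi'\psi\phi^{-1})$ for
$\phi,\phi'\in\Mon(\Lambda)$. By Eichler's criterion and
Theorem~\ref{thm:markman}, we may thus assume that
\begin{equation}\label{eq:h}
h=\gamma(e_1+sf_1)-b\delta,
\end{equation}
and that $\psi$ is the isometry of Lemma~\ref{lem:psi}.

Let $k$ be the integer with $0\le k\le\tm$ and $k\equiv\pm g\gamma\pmod{2\tm}$.
Then $k/\gamma$ is an integer, and modulo $2\tm/\gamma$ it is a unit different
from~$\pm1$. Hence $k>\gamma$. Since $g^2\equiv1\pmod{2\tm}$, there is an
integer~$y$ such that $k'\coloneqq gk+2\tm y$ equals~$\pm\gamma$. Put
\[
R=C-k\delta_*,\qquad C=e_3-f_3+\frac{bk}{\gamma}f_1+yf_2.
\]
We have $C^2=-2$ and $(R,h)=bk-bk=0$. By Proposition~\ref{prop:test}(ii), the set
$I_h$ does not meet~$R^\perp$.

On the other hand, $(\psi(R),\delta)=(R,\delta')=k'$, so $\psi(R)=C'-k'\delta_*$
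with $C'\in\Lambda_0$. Comparing the squares of $R$ and~$\psi(R)$, we get
\[
C'^2=-2-\frac{k^2-\gamma^2}{2\tm}<-2.
\]
The vector~$C'$ is primitive, because $\psi(f_3)\in\Lambda_0$ and
$(C',\psi(f_3))=(R,f_3)=1$. Finally, $(\psi(h),\delta)=(h,\delta')=2\tm bg>0$. By
Proposition~\ref{prop:test}(i), the set $I_{\psi(h)}$ meets~$\psi(R)^\perp$, so it
differs from~$\psi(I_h)$.
\end{proof}

\section{Two examples}\label{sec:examples}

We can now prove \cite[Proposition~5.1]{Song}.

\begin{proposition}[Song]\label{prop:main}
Consider manifolds of $\KKK^{[m]}$-type, and an integer $a\ge1$.
\begin{itemize}
\item[(i)] If $m=144^a+1$, the primitive vectors of square~$288$ and
divisibility~$12$ form a single polarization type~$T$. The space~$\cM_T$ has
exactly two components, and their images in~$\cP_T$ are distinct.
\item[(ii)] If $m=6^a+1$, the primitive vectors of square~$2$ and
divisibility~$1$ form a single polarization type~$T$, and $\cM_T=\cM_\tau$ is
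connected. The group~$G$ has order~$2$ and does not preserve the image
of~$\wp_\tau$ in~$\cP_\tau$.
\end{itemize}
\end{proposition}
\begin{proof}
Such vectors exist: take $h=12\bigl(e_1+(1+144^{a-1})f_1\bigr)-\delta$ in~(i) and
$h=e_1+f_1$ in~(ii). In both cases, $12$ divides $2\tm/\gamma$, and the only primes
dividing~$\tm$ are $2$ and~$3$. Reduction modulo~$12$ is therefore an isomorphism
\[
A_{2\tm}\simeq A_{12}=\{\pm1,\pm5\}=(\bZ/12\bZ)^\times.
\]
By Lemma~\ref{lem:psi}, there is $\psi\in\O^+(\Lambda)$ with
$\chi(\psi)\equiv\pm5\pmod{12}$. By Proposition~\ref{prop:congruence}, every
such~$\psi$ satisfies
\begin{equation}\label{eq:different}
\psi(I_h)\ne I_{\psi(h)}.
\end{equation}
Moreover, $A_\gamma=(\bZ/\gamma\bZ)^\times$ acts transitively on the elements of
order~$\gamma$ in the cyclic group $\Lambda^\vee/\Lambda$. So
Proposition~\ref{prop:number} shows that $T$ is unique, and that $\cM_T$ has two
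components in~(i) and one in~(ii).

In~(i), the two components are represented by $h$ and~$\psi(h)$. An isometry
fixing either vector has $\chi\equiv1\pmod{12}$, hence $\chi=1$. Thus the
stabilizers in $\O^+(\Lambda)$ and in $\Mon(\Lambda)$ agree, and $I_h$
and~$I_{\psi(h)}$ are the full preimages of the two images in~$\cP_T$. These
images differ by~\eqref{eq:different}.

In~(ii), $T$ is a single $\Mon(\Lambda)$-orbit, so we may compose~$\psi$ with a
monodromy operator to get $\psi(h)=h$. The group
$\O^+(\Lambda,h)/\Mon(\Lambda,h)$ embeds in $A_{2\tm}/\{\pm1\}\simeq\bZ/2\bZ$, so
$G$ has order at most~$2$. By~\eqref{eq:different}, the element of~$G$ induced
by~$\psi$ does not preserve the image $I_h/\Mon(\Lambda,h)$. In particular, it is
not the identity.
\end{proof}

For $a=1$, the divisor that separates the images has $(k,C'^2)=(84,-26)$ in~(i)
and $(k,C'^2)=(5,-4)$ in~(ii).

\begin{remark}
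The same coordinates shorten the derivation of Song's list of all the omitted
divisors, which was not needed above. Here we do rely on the classification of
walls, as he does. Put $c_0=-1$ for $\KKK^{[m]}$-type. We also allow
$\Kum_m$-type, with $\tm=m+1$, $\Lambda_0=U^{\oplus3}$, and $c_0=0$. Its monodromy
group contains Eichler's isometries and has image $\{\pm1\}$ under~$\chi$
\cite{Mar23,Mon16}, so Proposition~\ref{prop:number} and the normal
form~\eqref{eq:h} hold with the same proofs.

Embed $\Lambda$ as~$v^\perp$ in $\Lambda_0\oplus U$, with $\delta=e-\tm f$ and
$v=e+\tm f$. By \cite{BM,BHT,Mon15,Yos} and \cite[Theorem~1.19]{AV15}, the set
$\Omega_h\smallsetminus I_h$ is the union of the sections~$R^\perp$, where
$R\perp h$ has negative square and is the projection to~$\Lambda^\vee$ of a vector
$u\in\Lambda_0\oplus U$ with $u^2\ge2c_0$ and $|(u,v)|\le\tm$.

For $R\in\Lambda^\vee$, let $k(R)$ be the distance from $(R,\delta)$
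to~$2\tm\bZ$, and put $c(R)=R^2/2+k(R)^2/4\tm$. The lifts of~$R$ are the vectors
$R+jv/2\tm$ with $j\equiv(R,\delta)\pmod{2\tm}$. Hence $c(R)$ is an integer, and
a suitable~$u$ exists exactly when $c(R)\ge c_0$. For an integer $\lambda\ge1$ we
have $k(\lambda R)\le\lambda k(R)$, so $c(\lambda R)\le\lambda^2c(R)$ and only
primitive~$R$ are needed. This is the criterion of \cite[Proposition~4.5]{Song},
with $R=\kappa/\operatorname{div}(\kappa)$; compare \cite[Theorem~1.7]{Vik}. With
$h$ as in~\eqref{eq:h}, the condition $R\perp h$ forces $\gamma\mid k(R)$.
Conversely, if $\gamma\mid k$ and $0\le k\le\tm$, the primitive vector
$e_3+cf_3+(bk/\gamma)f_1-k\delta_*$ is orthogonal to~$h$ and has invariants
$(k,c)$. This is \cite[Proposition~4.8]{Song}.

It follows that Proposition~\ref{prop:congruence} is sharp. If
$\chi(\psi)\equiv\pm1\pmod{2\tm/\gamma}$, then $k(\psi(R))=k(R)$ for all
$R\in\Lambda^\vee$ orthogonal to~$h$, and so $\psi(I_h)=I_{\psi(h)}$.
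\end{remark}

\end{document}
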